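\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\Max{{\rm Max}}
\def\Pic{{\rm Pic}}
\def\F{{\mathcal F}}
\def\cS{{\mathcal S}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}

\begin{document}

\title{Integral Domains with Clifford or Boolean Class Semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all integral domains $R$ whose class semigroup $\cS(R)$ is Clifford, and all those for which it is Boolean. No normality, chain condition or bound on the dimension is assumed. Section 3 shows that $\cS(R)$ is Clifford if and only if $R$ is finitely stable of finite character, $R_P$ is a valuation domain for every nonmaximal prime $P$, and $R_{N\cap R}$ is seminormal for every idempotent maximal ideal $N$ of the integral closure. Section 4 computes the idempotents and constituent groups of $\cS(R)$. It follows that $\cS(R)$ is Boolean if and only if, in addition, $\Pic(R)=0$ and all valuation overrings of $R$ have complete value groups. Both properties pass to every overring. Section 5 settles the transfer of the Clifford property to classical pullbacks and gives examples.
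\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The isomorphism classes of nonzero ideals of a domain $R$ form, under multiplication, the class semigroup $\cS(R)$. The domain is \emph{Clifford regular} if $\cS(R)$ is a union of groups, and \emph{Boole regular} if every element of $\cS(R)$ is idempotent.

The subject began with the work of Zanardo and Zannier \cite{ZZ} on orders in number fields and of Bazzoni and Salce \cite{BS} on valuation domains. Bazzoni \cite{Ba1,Ba4} proved that the integrally closed Clifford regular domains are the Pr\"ufer domains of finite character, and that the Noetherian ones are the Noetherian stable domains. She described $\cS(R)$ in the Pr\"ufer case in \cite{Ba2,Ba3}. In 2003, Kabbaj and Mimouni \cite{KM} took up the Boolean property. Their main theorem \cite[Theorem 3.2]{KM}, in its corrected form \cite{KMc,KMt}, says that the following are equivalent for an \emph{integrally closed} domain: being strongly discrete and Boole regular; being a strongly discrete Bezout domain of finite character; being strongly stable. Halter-Koch \cite{HK} gave Clifford and Boolean criteria for ideal systems, notably in the valuation and Pr\"ufer-like cases.

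For an arbitrary domain, Clifford regularity is known to imply finite stability \cite{Ba4} and finite character \cite{Ba5}. One-dimensional domains were studied by Zanardo \cite{Z} and by Gabelli and Picozza \cite{GP}, and the Mori case follows from a theorem of Gabelli and Roitman \cite{GR}. Ascent to overrings was obtained for special types, such as flat, fractional and Noetherian ones \cite{KM,Se}. Whether a locally Clifford regular domain of finite character is Clifford regular is left open in \cite{GP}, where it is proved for a class containing the one-dimensional domains.

This paper solves both classification problems for arbitrary domains. Write $\overline R$ for the integral closure of $R$. Section 2 proves the local-global principle just mentioned. The main result of Section 3 (Theorem~\ref{clifford}) is that ``\emph{$R$ is Clifford regular if and only if $R$ is finitely stable of finite character, $R_P$ is a valuation domain for each nonmaximal prime $P$, and $R_{N\cap R}$ is seminormal for each idempotent maximal ideal $N$ of $\overline R$}.'' This is a counterpart of Olberding's classification of stable domains \cite{O2,O3}, in which the condition on nonmaximal primes already appears. In Section 4 we extend Bazzoni's description of $\cS(R)$ to all Clifford regular domains. We deduce (Theorem~\ref{boole}) that ``\emph{$R$ is Boole regular if and only if $R$ is Clifford regular, $\Pic(R)=0$, and each valuation overring of $R$ has complete value group}.'' This removes both the integrally closed and the strongly discrete hypotheses from the Kabbaj--Mimouni classification. Section 5 deals with pullbacks and examples.

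The classes under consideration are related as follows:
\[
\begin{array}{ccccc}
\text{strongly stable}&\Longrightarrow&\text{stable}&&\\
\Downarrow&&\Downarrow&&\\
\text{Boole regular}&\Longrightarrow&\text{Clifford regular}&\Longrightarrow&
\begin{array}{c}\text{finitely stable}\\ \text{of finite character.}\end{array}
\end{array}
\]
Theorems~\ref{clifford} and~\ref{boole} and Corollary~\ref{stable} give the exact condition under which each arrow reverses.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

Throughout, $R$ is a domain with quotient field $K$. Fields are trivially Boole regular, so we assume $R\neq K$. We do count $K$ among the valuation overrings of $R$. Let $\F(R)$ be the semigroup of nonzero fractional ideals. Colons are taken in $K$, except that $(R:_Ry):=\{r\in R: ry\in R\}$.

An ideal $I\in\F(R)$ is \emph{stable} if it is invertible over $(I:I)$. The domain $R$ is \emph{stable} (resp., \emph{finitely stable}) if all (resp., all finitely generated) members of $\F(R)$ are stable. It is \emph{strongly stable} if each $I\in\F(R)$ is principal over $(I:I)$. It has \emph{finite character} if each nonzero element lies in only finitely many maximal ideals, and it is \emph{strongly discrete} if $P\ne P^2$ for each nonzero prime $P$. It is \emph{seminormal} if it contains each $x\in K$ with $x^2,x^3\in R$; equivalently, each $x\in K$ with $x^n\in R$ for all large $n$. A ring extension $A\subseteq B$ is \emph{quadratic} if every $A$-module between $A$ and $B$ is a ring. In that case $y^2\in A+Ay$ for all $y\in B$.

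An element $a$ of a commutative semigroup is \emph{regular} if $a=a^2x$ for some $x$. Then $a^\#:=ax^2$ satisfies
\[a^2a^\#=a,\qquad a(a^\#)^2=a^\#,\]
and $aa^\#$ is idempotent. These two equations determine $a^\#$: if $b$ and $c$ are solutions, then $ab=a^2bc=ac$, whence $b=ab^2=abc=ac^2=c$. Hence homomorphisms preserve $\#$. In particular,
\begin{equation}\label{sharp}
I^\#T=(IT)^\#\quad\text{for each regular $I\in\F(R)$ and each overring $T$ of $R$.}
\end{equation}
The domain $R$ is Clifford regular exactly when all elements of $\F(R)$ are regular. Note that an $R$-submodule $X$ of $K$ with $I=I^2X$ for some $I\in\F(R)$ automatically belongs to $\F(R)$.

The following known results will be used freely.

\begin{lemma}\label{known}
1) A Clifford regular domain is finitely stable {\rm\cite[Proposition 2.3]{Ba4}} and has finite character {\rm\cite[Theorem 4.7]{Ba5}}.\\
2) A Pr\"ufer domain of finite character is Clifford regular {\rm\cite[Theorem 2.14]{Ba1}}.\\
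3) Clifford regularity and Boole regularity pass to rings of fractions and to fractional overrings {\rm\cite[Lemma 2.2]{KM}}.\\
4) $R$ is finitely stable if and only if $R\subseteq\overline R$ is quadratic, $\overline R$ is Pr\"ufer, and at most two maximal ideals of $\overline R$ lie over each maximal ideal of $R$ {\rm(\cite{Ru}, \cite[Corollary 5.11]{O4})}. Finite stability passes to overrings {\rm\cite[Proposition 5.1]{O4}}.\\
5) A finite-dimensional algebra which is a quadratic extension of a field $k$ is a local ring with residue field $k$, a field of degree $2$ over $k$, or isomorphic to $k\times k$ or to $k\times k\times k$ {\rm\cite[Lemma 5]{Ha}}.
\end{lemma}

Colon ideals need not commute with localization, even under finite character. We avoid this difficulty by gluing the local inverses $(I_M)^\#$.

\begin{lemma}\label{glue}
Let $R$ have finite character. For each $M\in\Max(R)$ let $X(M)\in\F(R_M)$. Suppose that $X(M)=R_M$ for all but finitely many $M$, and that $X(M)R_{M'}=X(M')R_M$ whenever $M\neq M'$. Then there is $X\in\F(R)$ with $X_M=X(M)$ for all $M$.
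\end{lemma}

\begin{proof}
Put $X:=\bigcap_M X(M)$. Some nonzero $d\in R$ satisfies $dX(M)\subseteq R_M$ for all $M$, so $dX\subseteq R$. Clearly $X_M\subseteq X(M)$. Let $x\in X(M)$. By finite character, $x\in X(M')$ for all but finitely many $M'$. For each exceptional $M'$ we have $x\in X(M')R_M$, so an element of $R\setminus M$ multiplies $x$ into $X(M')$. The product of these elements multiplies $x$ into $X$. Thus $x\in X_M$.
\end{proof}

\begin{proposition}\label{local}
$R$ is Clifford regular if and only if $R$ has finite character and $R_M$ is Clifford regular for each $M\in\Max(R)$.
\end{proposition}

\begin{proof}
Necessity is contained in Lemma~\ref{known}. Conversely, let $I\in\F(R)$ and $X(M):=(I_M)^\#$. For almost all $M$ we have $I_M=R_M$, and so $X(M)=R_M$. By \eqref{sharp},
\[X(M)R_{M'}=(IR_MR_{M'})^\#=X(M')R_M .\]
The ideal $X$ given by Lemma~\ref{glue} satisfies $I=I^2X$ locally, hence globally.
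\end{proof}

\begin{remark}
Gabelli and Picozza \cite{GP} ask the same question for the $w$-operation, given by $I_w=\bigcap I_M$ with $M$ ranging over the maximal $t$-ideals. Here Clifford $w$-regularity means that for each $I\in\F(R)$ there is $X\in\F(R)$ with $I_w=(I^2X)_w$. The two proofs above remain valid with maximal $t$-ideals in place of maximal ideals. So $R$ is Clifford $w$-regular provided that each nonzero element lies in finitely many maximal $t$-ideals and all localizations at maximal $t$-ideals are Clifford regular. The converse is in \cite{GP}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Clifford regular domains}

This section is devoted to the following classification.

\begin{theorem}\label{clifford}
For a domain $R$, the following are equivalent:\\
i) $R$ is Clifford regular;\\
ii) $R$ is finitely stable, has finite character, and satisfies
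\begin{itemize}
\item[(a)] $R_P$ is a valuation domain for each nonmaximal prime ideal $P$ of $R$,
\item[(b)] $R_{N\cap R}$ is seminormal for each idempotent maximal ideal $N$ of $\overline R$;
\end{itemize}
iii) $\overline R$ is a Pr\"ufer domain of finite character and, for each $M\in\Max(R)$, every nonzero ideal of $R_M$ is principal over its endomorphism ring or is an ideal of $\overline{R_M}$.
\end{theorem}

Conditions (a) and (b) hold for $R$ if and only if they hold for every $R_M$. In view of Proposition~\ref{local}, the problem is therefore local. \emph{In Lemmas~\ref{principal}--\ref{dichotomy}, $(R,M)$ is a local finitely stable domain, $k:=R/M$, $S:=\overline R$, $J$ is the Jacobson radical of $S$, and $C:=(R:S)$.} Thus $R\subseteq S$ is quadratic, and $S$ is a Pr\"ufer domain with at most two maximal ideals, hence a Bezout domain. The first two lemmas are routine consequences of the theory of quadratic extensions in \cite{Ha,O4,Ru}.

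\begin{lemma}\label{principal}
Let $I$ be a nonzero $R$-submodule of $K$ such that $IS$ is principal over $S$. Then $I=xT$ for some $x\in I$ and some ring $T$ between $R$ and $S$.
\end{lemma}

\begin{proof}
For each $N\in\Max(S)$, the subgroup $I\cap NIS$ of $I$ is proper. No group is a union of two proper subgroups, so some $x\in I$ avoids all of them. Then $IS=xS$. Hence $R\subseteq x^{-1}I\subseteq S$, and $x^{-1}I$ is a ring.
\end{proof}

\begin{lemma}\label{residue}
1) Suppose $S/J\neq k$, and let $\theta$ be any element of $S$ whose image in $S/J$ is not in $k$. Then $S=R+R\theta$ and $MS=J$. Moreover, $S/C$ is free of rank two over $R/C$.\\
2) If $J=J^2$, then $MS=J$.
\end{lemma}

\begin{proof}
1) Let $y\in S$ and consider the ring $T:=R+R\theta+Ry$. The algebra $T/MT$ is a quadratic extension of $k$ with at most two maximal ideals. Its quotient $T/(J\cap T)$ is reduced and has dimension at least $2$. By Lemma~\ref{known}(5), $T/MT$ has dimension $2$. Therefore $MT=J\cap T$, and $T=R+R\theta$ by Nakayama's lemma. Since $y$ was arbitrary, $S=R+R\theta$ and $MS=J$. In particular $C=(R:_R\theta)$. If $a,b\in R$ and $a+b\theta\in C$, then $b\theta\in R$, so $b\in C$ and then $a\in C$. Thus $1,\theta$ give a basis of $S/C$.

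2) By (1) we may assume that $S$ is a valuation domain with maximal ideal $J$. Let $x\in J$ and write $x^2=a+bx$ with $a,b\in R$. Then $a=x(x-b)\in J\cap R=M$. If $b\in M$, then $x^2\in MS$. Otherwise $x-b$ is a unit of $S$, and $x\in MS$. In a valuation domain $J^2$ is generated by the squares of the elements of $J$. Hence $J=J^2\subseteq MS\subseteq J$.
\end{proof}

Both (a) and (b) will be derived from the next observation.

\begin{lemma}\label{test}
Suppose $R$ is Clifford regular. Let $L\in\F(R)$ be idempotent and let $x\in K$ satisfy $x^2\in L+Lx$. Then $L+Rx=L+Lx$.
\end{lemma}

\begin{proof}
For $I:=L+Rx$ we have $I^2=L+Lx=LI$. So $I=I^2I^\#=LII^\#$. Since $L^2=L$, it follows that $LI=I$.
\end{proof}

\begin{lemma}\label{neca}
If $R$ is Clifford regular, then $R$ satisfies {\rm(a)}.
\end{lemma}

\begin{proof}
Let $P\neq M$ be a nonzero prime. A local overring of a Pr\"ufer domain is a valuation domain, so it suffices to prove $S\subseteq R_P$. Assume the contrary.

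We first claim that each $N\in\Max(S)$ contains a prime lying over $P$. If $S$ is local, this is lying-over. Otherwise Lemma~\ref{residue}(1) applies. We have $C\subseteq P$ because $S\not\subseteq R_P$, and the claim follows from going-down for the flat extension $R/C\subseteq S/C$.

Fix $0\neq p\in P$ and let $s\in R\setminus P$. By the claim, each valuation domain $S_N$ has a prime ideal containing $p$ but not $s$. Hence $p/s\in\bigcap_N S_N=S$, so $(p/s)^2\in R+R(p/s)$. Multiplying by $s$ gives $p^2/s\in R$. Thus $p^2R_P\subseteq R$, and $R_P$ is an idempotent of $\F(R)$.

Let $x\in S$. Since $x^2\in R+Rx$, Lemma~\ref{test} gives $R_P+Rx=R_P+R_Px$. The cyclic $R$-module $E:=(R_P+Rx)/R_P$ therefore satisfies $sE=E$ for $s\in M\setminus P$. By Nakayama's lemma $E=0$, that is, $x\in R_P$. This contradicts our assumption.
\end{proof}

\begin{lemma}\label{undera}
Suppose $R$ satisfies {\rm(a)}.\\
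1) For $y\in S$, no nonmaximal prime of $R$ contains $(R:_Ry)$.\\
2) If $S$ has two maximal ideals $N_1,N_2$ and $V_i:=S_{N_i}$, then $S/C$ is zero-dimensional, $S/C=V_1/CV_1\times V_2/CV_2$, and both maps $R/C\to V_i/CV_i$ are isomorphisms.\\
3) $R$ is seminormal if and only if $M=J$.
\end{lemma}

\begin{proof}
1) For nonmaximal $P$, the ring $R_P$ is integrally closed and so contains $y$.

2) By (1) and Lemma~\ref{residue}(1), the radical of $C=(R:_R\theta)$ in $R$ is $M$. So $S/C$ is zero-dimensional and is the product of its two localizations. Both factors are nonzero direct summands of a free module of rank two over the local ring $R/C$. Hence each is an $R/C$-algebra which is free of rank one, and so equals $R/C$.

3) Suppose $M=J$ and $x^2,x^3\in R$. Then $x\in S$. If $x^2\in M$, then $x\in J=M$. Otherwise $x=x^3/x^2\in R$. Conversely, let $R$ be seminormal and $x\in J$. Then $D:=(R:_Rx)$ is the conductor of the ring $T:=R+Rx$ into $R$, so it is an ideal of $T$. By (1), every prime of $T$ containing $D$ is maximal, and thus contains $x$. Hence $x^n\in D\subseteq R$ for all large $n$, and $x\in R\cap J=M$.
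\end{proof}

\begin{lemma}\label{necb}
If $R$ is Clifford regular and $S$ has an idempotent maximal ideal, then $M=J$.
\end{lemma}

\begin{proof}
{\sl Case 1: all maximal ideals of $S$ are idempotent.} Then $J=J^2$, so $MS=J$ by Lemma~\ref{residue}(2). The ideal $L:=MM^\#$ is idempotent and $LM=M$. By \eqref{sharp}, $LS=JJ^\#=J$. We show that $L=J$.

Let $x\in J$. Then $x\in L_0S$ for some nonzero finitely generated $R$-submodule $L_0$ of $L$. Since $S$ is Bezout, Lemma~\ref{principal} gives $x=ly$ with $l\in L$ and $y\in S$. Writing $y^2=a+by$ with $a,b\in R$, we obtain
\[x^2=al^2+blx\in L+Lx .\]
By Lemma~\ref{test}, $x=l_1+l_2x$ for some $l_1,l_2\in L$. As $l_2\in J$, the element $1-l_2$ is a unit of $S$. It is then a unit of the subring $R+L$, over which $S$ is integral. Hence $x\in L(R+L)=L$. So $L=J$, and
\[M=LM=JM=J(MS)=J^2=J.\]

{\sl Case 2: $S$ has two maximal ideals, $N_1=N_1^2$ and $N_2\neq N_2^2$.} Then $N_2S_{N_2}$ is principal. By Lemmas~\ref{neca} and~\ref{undera}(2), the maximal ideal $M/C$ of $R/C$ is both idempotent and principal, hence zero. So $M=C$ is an ideal of $S$, and $M=MS=J$ by Lemma~\ref{residue}(1).
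\end{proof}

We turn to sufficiency. The module $I$ in the next lemma need not be a fractional ideal; this will matter for overrings.

\begin{lemma}\label{dichotomy}
Suppose $R$ satisfies {\rm(a)} and {\rm(b)}. Let $I$ be a nonzero $R$-submodule of $K$ such that $IS$ is not principal over $S$. Then $IS=I$.
\end{lemma}

\begin{proof}
Recall that if $V$ is a valuation ring of $K$ with maximal ideal $\mathfrak n$, then $\mathfrak nE=E$ for every nonprincipal $V$-submodule $E$ of $K$. Recall also that $\mathfrak n$ is idempotent or principal.

{\sl Case 1: $S$ is a valuation domain.} Let $x\in I$, $y\in S$ and $D:=(R:_Ry)$. Then $DS$ contains a power of $J$. Indeed, if $J$ is idempotent, then $J=M\subseteq D$ by (b) and Lemma~\ref{undera}(3). If $J$ is principal, the assertion follows from Lemma~\ref{undera}(1). Consequently $DIS=IS$. Since $S$ is a valuation domain, $x\in wS$ for some nonzero $w\in DI$. Now $w$, $wy$ and $x$ all lie in $I$. So $w^{-1}I\cap S$ is an $R$-module between $R$ and $S$ which contains $y$ and $x/w$. It is a ring, so it contains $xy/w$. Thus $xy\in I$.

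{\sl Case 2: $S$ has two maximal ideals.} Use the notation of Lemma~\ref{undera}(2). For each $i$, the ideal $CV_i$ contains a power of $N_iV_i$. Indeed, if $N_i$ is idempotent, then $C=M=J$. Otherwise $N_iV_i$ is principal and is the radical of $CV_i$.

If both $IV_1$ and $IV_2$ were principal, then $IS$ would be finitely generated, hence principal. So we may assume that $IV_1$ is not principal, and then $CIV_1=IV_1$. Now $CI$ is an $S$-module with $CI\subseteq I\subseteq IS$, and the $S/C$-module $IS/CI$ vanishes at $N_1$. Hence $S$ acts on it through $V_2/CV_2=R/C$. All its $R$-submodules are therefore $S$-submodules. This applies to $I/CI$, so $I$ is an $S$-module.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{clifford}]
$(i)\Longrightarrow(ii)$ By Lemma~\ref{known}, $R$ is finitely stable of finite character and each $R_M$ is Clifford regular. Apply Lemmas~\ref{neca}, \ref{necb} and~\ref{undera}(3) to the rings $R_M$.

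$(ii)\Longrightarrow(iii)$ By Lemma~\ref{known}(4), $\overline R$ is Pr\"ufer and has at most two maximal ideals over each maximal ideal of $R$. Every nonzero ideal of $\overline R$ meets $R$ nontrivially, so $\overline R$ has finite character. The rest follows from Lemmas~\ref{principal} and~\ref{dichotomy}.

$(iii)\Longrightarrow(i)$ By lying-over, $R$ has finite character. Let $I$ be a nonzero ideal of $R_M$. If $I=x(I:I)$, then $I=x^{-1}I^2$. Otherwise $I$ is an ideal of $\overline{R_M}$, which is Clifford regular by Lemma~\ref{known}(2),(3). In both cases $I=I^2X$ for some $R_M$-submodule $X$ of $K$. Proposition~\ref{local} completes the proof.
\end{proof}

\begin{corollary}\label{overring}
Every overring $T$ of a Clifford regular domain $R$ is Clifford regular.
\end{corollary}

\begin{proof}
Put $T':=T\overline R$. Since $\overline R$ is Pr\"ufer, $T'_N=\overline R_{N\cap\overline R}$ for each $N\in\Max(T')$. So distinct maximal ideals of $T'$ contract to incomparable primes of $\overline R$, and each maximal ideal of $\overline R$ contains at most one of these contractions. Hence $T'$ inherits finite character from $\overline R$. As $T'$ is integral over $T$, the domain $T$ has finite character too.

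Let $B$ be a localization of $T$ at a maximal ideal. Choose $M\in\Max(R)$ with $R_M\subseteq B$ and put $S:=\overline{R_M}$. If $BS$ is not principal over $S$, then $S\subseteq B$ by Lemma~\ref{dichotomy}, so $B$ is a valuation domain. If $BS$ is principal, then it equals $S$, being idempotent. In that case $\overline B=S$. The nonzero ideals of $B$ are $R_M$-submodules of $K$, so Lemmas~\ref{principal} and~\ref{dichotomy} show that $B$ satisfies Theorem~\ref{clifford}(iii). Thus $B$ is always Clifford regular, and Proposition~\ref{local} applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Boole regular domains}

For a totally ordered abelian group $\Gamma$, let $\widehat\Gamma$ be its completion as a topological group under the order topology. We call $\Gamma$ \emph{complete} if $\widehat\Gamma=\Gamma$. The zero group is complete, and so is any group with a least positive element. A dense subgroup of $\R$ is complete only if it equals $\R$.

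\begin{theorem}\label{boole}
For a domain $R$, the following are equivalent:\\
i) $R$ is Boole regular;\\
ii) $R$ is a finitely stable domain of finite character satisfying {\rm(a)} and {\rm(b)}, $\Pic(R)=0$, and every valuation overring of $R$ has complete value group;\\
iii) every overring of $R$ is Boole regular.
\end{theorem}

We shall deduce this from a description of $\cS(R)$ for any Clifford regular domain. Each idempotent class contains exactly one idempotent of $\F(R)$. Indeed, if $I^2=cI$, then $c^{-1}I$ is idempotent. If $L$ and $xL$ are both idempotent, then $x^2L=xL$, so $xL=L$. The \emph{constituent group} $G_L$ of an idempotent $L\in\F(R)$ consists of the classes of the ideals $I$ with $II^\#=L$. When $R$ is Clifford regular, $\cS(R)$ is the disjoint union of the groups $G_L$, and it is Boolean exactly when they are all trivial. For Pr\"ufer domains, the next theorem is due to Bazzoni \cite{Ba2,Ba3}.

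\begin{theorem}\label{groups}
Let $R$ be a Clifford regular domain.\\
1) The idempotents of $\F(R)$ are exactly the products $L=M_1\cdots M_nT$ with $n\geq0$, where $T$ is a fractional overring of $R$ and $M_1,\dots,M_n$ are distinct idempotent maximal ideals of $T$ such that each $T_{M_i}$ is a valuation domain. In such a representation, $T=(L:L)$.\\
2) If $\Gamma_i$ is the value group of $T_{M_i}$, there is an exact sequence
\[0\longrightarrow\Pic(T)\longrightarrow G_L\longrightarrow\prod_{i=1}^n\widehat{\Gamma}_i/\Gamma_i\longrightarrow0 .\]
\end{theorem}

We need the valuation case, due to Bazzoni and Salce \cite{BS}. A short proof is included.

\begin{lemma}\label{valuation}
Let $V$ be a valuation domain with value group $\Gamma$ and nonzero idempotent maximal ideal $N$. Then the group $G_N\subseteq\cS(V)$ is isomorphic to $\widehat\Gamma/\Gamma$.
\end{lemma}

\begin{proof}
Let $v$ be the valuation. The group $\Gamma$ has no least positive element and is order dense in the totally ordered group $\widehat\Gamma$. So $\xi\mapsto E_\xi:=\{x: v(x)>\xi\}$ is an injective homomorphism from $\widehat\Gamma$ to the group $H:=\{E\in\F(V):EE^\#=N\}$. It maps $\Gamma$ onto the set of ideals $xN$.

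Let $E\in H$ and let $U$ be the set of values of the nonzero elements of $E$. Given $\varepsilon>0$ in $\Gamma$, there are $x\in E$ and $x'\in E^\#$ with $v(xx')=\varepsilon$. Since $x'E\subseteq N$, every element of $U$ exceeds $v(x)-\varepsilon$. Thus $U$, directed downwards, is a Cauchy net, and its limit $\xi\in\widehat\Gamma$ is its infimum. As $EN=E$, the set $U$ has no least element. Hence $E=E_\xi$.
\end{proof}

Observe that a locally principal fractional ideal $B\neq0$ of a Clifford regular domain $T$ is invertible, since $BB^\#=T$ holds locally by \eqref{sharp}.

\begin{proof}[Proof of Theorem~\ref{groups}]
1) A product $L$ of the stated form is idempotent. It satisfies $(L_M:L_M)=T_M$ for all $M\in\Max(T)$, so $(L:L)=T$.

Conversely, let $L$ be idempotent and $T:=(L:L)$. Then $T$ is a fractional overring, hence Clifford regular. Moreover, $L$ is an ideal of $T$ and $(T:L)=(L:L^2)=T$. Let $M$ be any maximal ideal of $T$ containing $L$.

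{\sl Claim 1: $T_M$ is a valuation domain.} The extension of $L_M$ to $\overline{T_M}$ is a nonzero proper idempotent ideal, so it is not principal. By Lemma~\ref{dichotomy}, $L_M$ is a $\overline{T_M}$-module. Let $y\in\overline T$ and $D:=(T:_Ty)$. By (a) and finite character, $T/D$ is a finite, possibly empty, product of zero-dimensional local rings. So some $r\in T\setminus M$ lies in $D_{M'}$ for every maximal ideal $M'\neq M$. Then $ry\in T_{M'}$ for all $M'\neq M$, and $ryL_M\subseteq L_M$. Hence $ry\in(L:L)=T$, and $y\in T_M$. Thus $T_M$ contains the Pr\"ufer domain $\overline T$, which proves the claim.

{\sl Claim 2: $L_M=MT_M$.} A proper idempotent ideal of a valuation domain is prime. So $L_M=PT_M$ for a prime $P$ with $L\subseteq P\subseteq M$. Suppose there is $s\in M\setminus P$. For each of the finitely many maximal ideals that contain $s$ but not $P$, pick an element of $P$ outside it. Let $A\subseteq M$ be the ideal generated by $s$ and these elements. A maximal ideal $M'\supseteq A$ contains $P$, hence $L$. By Claim 1, $T_{M'}$ is a valuation domain, so $P_{M'}\subseteq sT_{M'}=A_{M'}$. Therefore $A$ is a proper invertible ideal containing $L$. This gives $T\subsetneq(T:A)\subseteq(T:L)=T$, which is absurd.

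By the two claims, the finitely many maximal ideals containing $L$ are as required, and $L$ is their product.

2) If $II^\#=L$, then $I=IL$ is a $T$-module. So we may work in $\F(T)$. Put $V_i:=T_{M_i}$ and $N_i:=M_iV_i$. The assignments $B\mapsto BL$ and $I\mapsto(IV_i)_i$ induce homomorphisms
\[\Pic(T)\longrightarrow G_L\stackrel{\rho}{\longrightarrow}\prod_iG_{N_i}\]
with trivial composite. By Lemma~\ref{valuation}, $G_{N_i}\cong\widehat\Gamma_i/\Gamma_i$.

If $B$ is invertible and $BL=xL$, then both $x^{-1}B$ and its inverse lie in $(L:L)=T$. So $B=xT$, and the first map is injective.

Let the class of $I$ lie in the kernel of $\rho$, say $IV_i=x_iN_i$. Put $B(M_i):=x_iV_i$. For any other $M\in\Max(T)$ put $B(M):=I_M$, which is principal because $L_M=T_M$. Then $B(M)L_M=I_M$ for all $M$. For $M\neq M'$ we have $LT_MT_{M'}=T_MT_{M'}$, so $B(M)T_{M'}=IT_MT_{M'}=B(M')T_M$. Lemma~\ref{glue} yields a locally principal, hence invertible, ideal $B$ with $BL=I$.

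It remains to see that $\rho$ is onto. Let $E_i\in\F(V_i)$ satisfy $E_iE_i^\#=N_i$. By finite character, there is a nonzero finitely generated ideal $A_i$ of $T$ that lies in $M_i$ and in no other maximal ideal. Now $N_i$ is the union of the chain of ideals $xE_i$ with $x\in E_i^\#$. After replacing $E_i$ by one of these, we may assume $A_i\subseteq E_i\subseteq N_i$. Then $E_i\cap T$ localizes to $E_i$ at $M_i$ and to the unit ideal at every other maximal ideal. The ideal $I:=\prod_i(E_i\cap T)$ satisfies $IV_i=E_i$, and $II^\#=L$ holds locally by \eqref{sharp}.
\end{proof}

The last ingredient shows that $\Pic(R)$ controls all the groups $\Pic(T)$.

\begin{lemma}\label{pic}
If $R$ is Clifford regular and $T$ is any overring of $R$, then $\Pic(R)\to\Pic(T)$ is surjective.
\end{lemma}

\begin{proof}
Write an invertible ideal $B$ of $T$ as $IT$, with $I\in\F(R)$ finitely generated. Let $M\in\Max(R)$. By Lemma~\ref{principal}, $I_M=x_MU(M)$ for some $x_M\in K$ and some ring $U(M)$ between $R_M$ and $\overline{R_M}$. Take $x_M=1$ whenever $I_M=R_M$.

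For $M\neq M'$, the localizations of $R_MR_{M'}$ at its primes are the rings $R_P$ with $P\subseteq M\cap M'$. These are valuation domains by (a). So $R_MR_{M'}$ is integrally closed, and
\[x_MR_MR_{M'}=IR_MR_{M'}=x_{M'}R_MR_{M'} .\]
Lemma~\ref{glue} gives an invertible $X\in\F(R)$ with $X_M=x_MR_M$ for all $M$. Finally, $U(M)\subseteq(BR_M:BR_M)=TR_M$, so $XTR_M=x_MU(M)TR_M=BR_M$. Hence $XT=B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{boole}]
$(i)\Longrightarrow(ii)$ The domain $R$ is Clifford regular, so Theorem~\ref{clifford} applies. The subgroup $\Pic(R)$ of $\cS(R)$ is trivial. Let $V\neq K$ be a valuation overring. If its maximal ideal is principal, its value group is complete. So assume that its maximal ideal is idempotent. By Lemma~\ref{valuation}, it suffices to show that $V$ is Boole regular.

Write $V=\overline R_Q$ with $Q$ prime in $\overline R$, and put $P:=Q\cap R$. If $P$ is not maximal, then $V$ dominates the valuation domain $R_P$, so $V=R_P$. If $P$ is maximal, then $Q$ is an idempotent maximal ideal. By Lemma~\ref{necb}, $\overline{R_P}$ is then a fractional overring of $R_P$, and $V$ is a localization of it. In both cases $V$ is Boole regular by Lemma~\ref{known}(3).

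$(ii)\Longrightarrow(iii)$ Let $R'\neq K$ be an overring of $R$. It is Clifford regular by Theorem~\ref{clifford} and Corollary~\ref{overring}. In the exact sequences of Theorem~\ref{groups} for $R'$, the left-hand terms vanish by Lemma~\ref{pic}, and the right-hand terms vanish by hypothesis. So all constituent groups of $\cS(R')$ are trivial.

$(iii)\Longrightarrow(i)$ is obvious.
\end{proof}

For integrally closed $R$, condition (ii) says that $R$ is a Bezout domain of finite character and each $R_P$ has complete value group. This special case can also be read off from \cite{BS,Ba2,Ba3}; compare \cite{HK}.

We can now state the Kabbaj--Mimouni equivalences for arbitrary domains. Part (1) below was known for integrally closed domains \cite{KM} and in dimension one \cite{GP}.

\begin{corollary}\label{stable}
Let $R$ be a domain.\\
1) $R$ is stable if and only if $R$ is Clifford regular and $\overline R$ is strongly discrete.\\
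2) The following are equivalent:
\begin{itemize}
\item[i)] $R$ is Boole regular and $\overline R$ is strongly discrete;
\item[ii)] $R$ is a finitely stable domain of finite character satisfying {\rm(a)}, $\Pic(R)=0$, and $\overline R$ is strongly discrete;
\item[iii)] $R$ is stable and $\Pic(R)=0$;
\item[iv)] $R$ is strongly stable.
\end{itemize}
In this case $\cS(R)$ is isomorphic to the semigroup of fractional overrings of $R$.
\end{corollary}

\begin{proof}
A prime $Q$ of a Pr\"ufer domain $S$ is idempotent if and only if $QS_Q$ is, because $QS_N=QS_Q$ for each maximal ideal $N\supseteq Q$. So if $\overline R$ is a strongly discrete Pr\"ufer domain, then every valuation overring of $R$ has principal maximal ideal. In that situation (b) is vacuous, all value groups are complete, and $n=0$ in Theorem~\ref{groups}.

1) Let $R$ be Clifford regular with $\overline R$ strongly discrete. For each $I\in\F(R)$, the idempotent $II^\#$ is a ring $T$. So $I$ is invertible over $T$, and $T=(I:I)$. Conversely, stable ideals are regular. If $R$ is stable, then $\overline R$ is stable \cite[Theorem 5.1]{O3}, hence strongly discrete \cite[Theorem 4.6]{O1}.

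2) By the first paragraph, the equivalence of (i), (ii) and (iii) follows from (1) and Theorems~\ref{clifford} and~\ref{boole}. A domain is strongly stable if and only if it is stable and Boole regular \cite[Lemma 3.3]{KM}, so (i) and (iv) are equivalent by (1). The last assertion follows from Theorem~\ref{groups}(1).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Pullbacks and examples}

Let $T$ be a domain, $\mathfrak m$ a nonzero maximal ideal of $T$, $\phi:T\to F:=T/\mathfrak m$ the residue map, and $D$ a proper subring of $F$. Kabbaj and Mimouni \cite[Section 5]{KM} found necessary conditions for $\phi^{-1}(D)$ to be Clifford regular. They obtained criteria in special cases, where $T$ is a valuation domain or $F[X]$ and $D$ is a field or a conducive domain. Theorem~\ref{clifford} yields the general criterion.

\begin{theorem}\label{pullback}
The domain $R:=\phi^{-1}(D)$ is Clifford regular if and only if $T$ is Clifford regular, $T_{\mathfrak m}$ is a valuation domain, and one of the following holds:\\
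1) $D$ is a field and $[F:D]=2$;\\
2) $D$ is a semilocal Clifford regular domain with quotient field $F$.
\end{theorem}

\begin{proof}
We use the standard description of the spectrum of $R$ \cite{F}. The primes of $R$ not containing $\mathfrak m$ correspond to the primes of $T$ other than $\mathfrak m$, with the same localizations. Those that are maximal in $R$ come from maximal ideals of $T$. The remaining primes are the ideals $P=\phi^{-1}(p)$ with $p$ prime in $D$, and $R_P$ is the inverse image of $D_p$ in $T_{\mathfrak m}$.

Let $R$ be Clifford regular. Then so is its fractional overring $T$. Suppose first that $D$ is a field. By \cite[Theorem 5.1(1)]{KM}, $[F:D]=2$. So $T_{\mathfrak m}$ is integral over $R_{\mathfrak m}$. Apply Lemma~\ref{residue}(1) to $R_{\mathfrak m}$, with $\theta\in T\setminus R$. It shows that $T_{\mathfrak m}=\overline{R_{\mathfrak m}}$, a local Pr\"ufer domain.

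Suppose next that $D$ is not a field. Then $\mathfrak m$ is not maximal in $R$, so $R_{\mathfrak m}$ is a valuation domain. It is dominated by $T_{\mathfrak m}$, so $R_{\mathfrak m}=T_{\mathfrak m}$ and $D$ has quotient field $F$. By finite character $D$ is semilocal. If $I\supsetneq\mathfrak m$ is an ideal of $R$, then $I^\#\subseteq R_{\mathfrak m}$ by \eqref{sharp}. Reducing the equality $I=I^2I^\#$ to $F$ shows that $\phi(I)$ is regular. So $D$ is Clifford regular.

Conversely, the stated conditions imply that $R$ has finite character. By Proposition~\ref{local}, we may assume that $T$ is a valuation domain and $D$ is local. Let $D'$ be the integral closure of $D$ in $F$. Then $\overline R=\phi^{-1}(D')$ is a Pr\"ufer domain with at most two maximal ideals, and $R\subseteq\overline R$ is quadratic because $D\subseteq D'$ is. So $R$ is finitely stable. For a nonmaximal prime $P$, the ring $R_P$ is a localization of $T$ or the inverse image of a valuation ring $D_p$ of $F$. This gives (a).

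Finally, suppose $\overline R$ has an idempotent maximal ideal. Then so does $D'$, and the maximal ideal of $D$ is the Jacobson radical of $D'$. This is trivial in case (1) and is Lemma~\ref{necb} in case (2). Taking inverse images and using Lemma~\ref{undera}(3), we obtain (b).
\end{proof}

Neither (a) nor (b) follows from the other conditions in Theorem~\ref{clifford}(ii).

\begin{example}
In each case below, $W$ and $V:=W+iW$ are valuation domains, where $i^2=-1$. For a nonzero nonunit $a$ of $W$, put $R:=W+iaW$. Then $\overline R=V$, and the modules between $R$ and $V$ have the form $W+iA$ with $A$ an ideal of $W$. These are rings, so $R$ is local and finitely stable.

1) Let $W:=\R[[X]]+Y\R((X))[[Y]]$ and $a:=Y$. The maximal ideal of $V$ is principal, so (b) holds. Put $W':=\R((X))[[Y]]$. The localization of $R$ at its height-one prime, which is not maximal, is $W'+iYW'$. It does not contain $i$, so (a) fails.

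2) Let $W$ be the ring of Hahn series in $t$ with real coefficients and nonnegative real exponents, and let $a:=t$. Then $\dim R=1$, so (a) holds. The maximal ideal of $V$ is idempotent. The element $x:=it^{1/2}$ satisfies $x^2,x^3\in R$ and $x\notin R$, so (b) fails.
\end{example}

Our last example shows that, in Corollary~\ref{stable}, strong discreteness has to be imposed on $\overline R$ rather than on $R$.

\begin{example}
There is a one-dimensional local domain which is strongly discrete and Boole regular, but not stable.

Let $K$ be the field of meromorphic functions generated over $\C$ by the functions $e^{rz}$, $r\in\R$. These functions are linearly independent over $\C$. So $\sum c_re^{rz}\mapsto\min\{r:c_r\neq0\}$ defines a valuation ring $V_1$ of $K$ with value group $\R$. The order of vanishing at $z=0$ defines a discrete valuation ring $V_2$ of $K$. Both have residue field $\C$. Then $S:=V_1\cap V_2$ is a one-dimensional Bezout domain with two maximal ideals, $N_1=N_1^2$ and $N_2\neq N_2^2$. Put
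\[M:=N_1\cap N_2,\qquad R:=\C+M .\]
Since $S/M=\C\times\C$, the extension $R\subseteq S$ is quadratic and $\overline R=S$. So $R$ is a one-dimensional local finitely stable domain, and it is seminormal by Lemma~\ref{undera}(3). Its valuation overrings are $V_1$, $V_2$ and $K$. By Theorem~\ref{boole}, $R$ is Boole regular. It is strongly discrete because $M^2V_2\neq MV_2$, and it is not stable by Corollary~\ref{stable}(1). By Theorem~\ref{groups}, $\cS(R)$ has exactly three elements: the classes of $R$, $S$ and $N_1$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
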